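\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dotp}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{The Sharp Sparsity of Dimensionality Reduction for Large Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse Johnson-Lindenstrauss transform maps $n$ points of $\R^d$ to $m=O(\eps^{-2}\ln n)$ dimensions, with distortion $1\pm\eps$, by a matrix with $s$ non-zeros per column. H{\o}gsgaard, Kamma, Larsen, Nelson and Schwiegelshohn (ICML'24) showed that one can take $s=O(\eps^{-1}(\ln n/\ln(1/\eps)+\ln^{2/3}n\ln^{1/3}d))$. This is optimal up to a constant factor when $\ln n\ge\ln^3(1/\eps)\ln d$ and $d$ is well above $m$.

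We improve the bound to $s=O(\eps^{-1}(\ln n/\ln(1/\eps)+\sqrt{\ln n\ln d}))$, and we determine the leading constant. In the larger range $\ln n\ge\ln^2(1/\eps)\ln d$, for every fixed $\eta>0$ and small $\eps$, sparsity $(1+\eta)\eps^{-1}\ln n/\ln(1/\eps)$ suffices with $m=O(\eps^{-2}\ln n)$ rows. Sparsity $(1-\eta)\eps^{-1}\ln n/\ln(1/\eps)$ does not suffice once $d/m$ exceeds a constant, even if the matrix may depend on the points. Both results extend to all larger target dimensions. Finally, we show that the term $\sqrt{\ln n\ln d}$ is necessary for the Kane-Nelson matrix, and necessary up to a factor $O(\sqrt{\ln(1/\eps)})$ for every matrix.
\end{abstract}

\section{Introduction}
Many algorithms for high-dimensional data begin by mapping the data to fewer dimensions. For Euclidean distances the basic tool is the lemma of Johnson and Lindenstrauss~\cite{JL84}. Call $A\in\R^{m\times d}$ an \emph{$\eps$-JL matrix for} $X\subset\R^d$ if
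\begin{equation}\label{eq:jl}
(1-\eps)\|x-y\|^2\le\|Ax-Ay\|^2\le(1+\eps)\|x-y\|^2\qquad\text{for all }x,y\in X,
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. The lemma provides such a matrix with $m=O(\eps^{-2}\ln n)$ rows for every set of $n$ points. The optimal order of $m$ is now known for all parameters~\cite{LN17,AK17,Jain26}. When a random matrix has to preserve the norm of one fixed vector, even the leading constant is known~\cite{BGK18}.

The cost of applying $A$ is less well understood. We say that $A$ is \emph{$s$-sparse} if no column has more than $s$ non-zeros. A vector with $\|x\|_0$ non-zeros is then embedded with $O(s\|x\|_0)$ operations. Kane and Nelson~\cite{KN14} achieved $s=O(\eps^{-1}\ln n)$ with $m=O(\eps^{-2}\ln n)$. Cohen~\cite{Cohen16} showed that multiplying $m$ by $K$ saves a factor $\ln K$ in $s$, and explicit constants were given in~\cite{CJN18,Sko24}. In the other direction, Nelson and Nguyen~\cite{NN13} proved that the origin and the standard basis of $\R^n$ require $s=\Omega(\eps^{-1}\ln n/\ln(m/\ln n))$.

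\paragraph{More Points than Dimensions.}
H{\o}gsgaard, Kamma, Larsen, Nelson and Schwiegelshohn~\cite{HKLNS} discovered that the Kane-Nelson matrix can be made sparser when $d\ll n$. Building on work of Jagadeesan~\cite{J19}, they proved that with $m=O(\eps^{-2}\ln n)$ and
\begin{equation}\label{eq:old}
s=O\left(\frac1\eps\left(\frac{\ln n}{\ln(1/\eps)}+\ln^{2/3}n\,\ln^{1/3}d\right)\right)
\end{equation}
it satisfies \eqref{eq:jl} with probability $1-O(1/d)$. They also showed that the first term is necessary up to a constant factor if $m\le(\eps d/\ln n)^{1-o(1)}$. That term dominates when $\ln n\ge\ln^3(1/\eps)\ln d$. To our knowledge, \eqref{eq:old} is the best published bound. Here we find the correct second term for the Kane-Nelson matrix, and the correct constant in the first term for all matrices.

\subsection{Main Results}
Throughout the paper $0<\eps\le1/2$ and $n\ge2$. We describe the target dimension by the parameters
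\[
K=\frac{\eps^2m}{\ln n}\qquad\text{and}\qquad L=\ln(K/\eps).
\]
Thus $m=\Theta(\eps^{-2}\ln n)$ means $K=\Theta(1)$, and then $L=\ln(1/\eps)+O(1)$. Our upper bound is the following.

\begin{theorem}\label{thm:upper}
For every $\eta\in(0,1)$ there is a constant $C$ such that the following holds whenever $K\ge C$ and $m\le d\le n$. There is a random $s$-sparse matrix $A\in\R^{m\times d}$ with
\[
s\le\frac1\eps\cdot\max\left\{(1+\eta)\frac{(1-\eps)\ln n}{L}\;,\;C\,\frac{\sqrt{\ln n\ln d}}{\ln K}\right\}
\]
such that $\Pr[\|Ax\|^2\notin(1\pm\eps)\|x\|^2]\le n^{-2-1/C}$ for every $x\in\R^d$. In particular, $A$ is an $\eps$-JL matrix for any given set of $n$ points with probability at least $1-n^{-1/C}$.
\end{theorem}

The case $m>d$ is trivial. Fixing $\eta$ and applying the theorem with $n^2$ in place of $n$, we get $m=O(\eps^{-2}\ln n)$ and
\begin{equation}\label{eq:new}
s=O\left(\frac1\eps\left(\frac{\ln n}{\ln(1/\eps)}+\sqrt{\ln n\ln d}\right)\right)
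\end{equation}
for all $d\le n$, with failure probability at most $1/n$. This improves both the sparsity and the failure probability in \eqref{eq:old}.

The first term of Theorem~\ref{thm:upper} is optimal, including its constant. The lower bound applies to the average column, and it only needs the dimension to drop by a constant factor.

\begin{theorem}\label{thm:lower}
For every $\eta\in(0,1)$ there is a constant $C$ such that the following holds whenever $K\ge1$, $K/\eps\ge C$ and $Cm\le d\le n^{1/C}$. There is a set $X\subset\R^d$ of at most $n$ points such that every $\eps$-JL matrix $A\in\R^{m\times d}$ for $X$ has on average at least
\[
(1-\eta)\frac{(1-\eps)\ln n}{\eps L}
\]
non-zeros per column.
\end{theorem}

Let $s^*$ be the least $s$ such that every set of $n$ points in $\R^d$ has an $s$-sparse $\eps$-JL matrix with $m$ rows. The two theorems immediately give an asymptotic formula for $s^*$.

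\begin{corollary}\label{cor:sharp}
If $K\to\infty$, $d/m\to\infty$ and $\ln d=o\big((\ln K/L)^2\ln n\big)$, then
\[
s^*=(1+o(1))\,\frac{(1-\eps)\ln n}{\eps\ln(\eps m/\ln n)}.
\]
\end{corollary}

Here $K$ may grow arbitrarily slowly, and $\eps$ may be fixed or tend to zero. For a fixed accuracy $\eta$, a constant $K$ is enough: if $\eps$ is small, $d/m$ is large and $\ln n\ge\ln^2(1/\eps)\ln d$, then $s^*\in(1\pm\eta)\eps^{-1}\ln n/\ln(1/\eps)$.

\paragraph{The Second Term.}
Our last result concerns the dependence on $d$ in \eqref{eq:new}.

\begin{theorem}\label{thm:second}
For every $K_0\ge1$ there is a constant $C$ such that the following holds for the set $X$ of Theorem~\ref{thm:lower}, whenever $1\le K\le K_0$, $\eps\le1/C$ and $Cm\le d\le n^{1/C}$.
\begin{enumerate}
\item[(a)] Every $s$-sparse $\eps$-JL matrix for $X$ with $m$ rows has $s\ge\frac{1}{C\eps}\sqrt{\ln n\ln d/\ln(1/\eps)}$.
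\item[(b)] If $s\le\frac1{C\eps}\sqrt{\ln n\ln d}$, then with probability at least $1-1/d$, no scalar multiple of the Kane-Nelson matrix with $m$ rows and sparsity $s$ is an $\eps$-JL matrix for $X$.
\end{enumerate}
\end{theorem}

Under these hypotheses, \eqref{eq:new} is therefore the exact order of the sparsity of the Kane-Nelson matrix. For arbitrary matrices we fall short of a complete answer. When $K=\Theta(1)$ and $\ln n=o(\ln^2(1/\eps)\ln d)$, our bounds differ by a factor of up to $O(\sqrt{\ln(1/\eps)})$. We do not treat subspace embeddings, the other topic of~\cite{HKLNS}; see~\cite{Hei26} for recent progress on those.

\section{Technical Overview}
We outline the three proofs and indicate where their ingredients come from.

\paragraph{The Upper Bound.}
The Kane-Nelson matrix $B$ has $s$ blocks of $q$ rows. Independently for each column and each block, one uniformly random entry is set to $\pm1/\sqrt s$ with a uniformly random sign. For a unit vector $x$, the error $s(\|Bx\|^2-1)$ is a sum of one quadratic form $Q$ in the signs per row.

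Two effects make this sum heavier-tailed than a Gaussian. The first is that two columns may share many rows. There are only $d^2$ pairs of columns, so this can be excluded once for all $x$, as in the code-based analysis of~\cite{KN14}. The second is that many columns may meet in one row with aligned signs. If $x$ is flat on $k$ coordinates, this happens in a given row with probability about $q^{-k}$ and adds $k/s$ to $\|Bx\|^2$. It accounts for the first term of Theorem~\ref{thm:upper}.

Like~\cite{CJN18,Sko24}, we bound an exponential moment row by row. The difference is that we bound $\E\exp(\theta Q-c\,\theta^2V)$, where $2V$ is the variance of $Q$ given the support of the row. Such compensators are familiar from self-normalized inequalities~\cite{dlP99}. Here the compensator absorbs every collision among a bounded number of heavy coordinates, which lets us take $\theta$ almost as large as $\ln q$. Its total over all rows is controlled by the largest overlap of two columns, and this is the only place where $d$ enters. We split $x$ into heavy and light coordinates as in~\cite{HKLNS}, but only within a single row, so no net over the heavy parts is needed.

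\paragraph{The Lower Bound.}
Nelson and Nguyen~\cite{NN13} exploit columns that agree on some rows, and~\cite{HKLNS} put sums of such columns into the input. To lose no constant factor, we use a single row and let the coefficients follow its entries. A sum of $k$ random basis vectors with random integer coefficients is aligned with this row with probability roughly $(s/m)^k$. So $n$ random points contain aligned sums with $k\approx\ln n/L$, and their differences contain aligned sums of $2k$ terms. These are stretched by about $2k/s$, while \eqref{eq:jl} leaves room for about $2\eps$. As in~\cite{LN16}, one random set must defeat all matrices at once. We ensure this by a VC-dimension argument, at the cost of a factor $\mathrm{poly}(d)$ in $n$.

\paragraph{The Second Term.}
The same set forces the inner products between columns to have Gaussian tails at scale $1/\sqrt m$. In the Kane-Nelson matrix these tails are Poissonian, which gives Theorem~\ref{thm:second}(b). For part (a), we show that sparse vectors cannot have well-spread inner products. We then amplify this by tensor powers, in the manner of Welch~\cite{Welch74} and Alon~\cite{Alon09}.

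\section{Sparsity Upper Bound}
This section proves Theorem~\ref{thm:upper}. Fix $\eta\in(0,1/10]$. We obtain the factor $1+O(\eta)$ in place of $1+\eta$, which suffices after rescaling $\eta$.

Let $B\in\R^{sq\times d}$ be the Kane-Nelson matrix. For a parameter $\kappa\ge2$, let $\Ev$ be the event that the supports of any two columns share at most
\[
\Lambda=\frac{e^\kappa s/q+3\ln d}{\kappa}
\]
rows. The overlap of two columns is binomial with parameters $s$ and $1/q$, so it exceeds $\Lambda$ with probability at most $\exp(e^\kappa s/q-\kappa\Lambda)=d^{-3}$. Hence $\Pr[\Ev]\ge1-1/(2d)$. Our main estimate is the following.

\begin{lemma}\label{lem:mgf}
There is a constant $M=M(\eta)$ such that for all $q\ge M$, all $\kappa\ge2$, all unit vectors $x$, and all $\theta$ with $|\theta|\ge1$ and $-\eta^{-1}\ln q\le\theta\le(1-\eta)\ln q$,
\[
\E\left[\one_{\Ev}\cdot e^{\theta s(\|Bx\|^2-1)}\right]\le\exp\left(M\theta^2\left(\frac{e^\kappa s}{q}+\frac{\ln d}{\kappa^2}\right)\right).
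\]
\end{lemma}

We first deduce the theorem. Since the lemma controls the lower tail better than the upper tail, we scale $B$ down and leave almost all of the allowed error to the upper tail.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\tau=2\eps/(1-\eps)\in[2\eps,4\eps]$ and $p=(2+\eta)\ln n$. For a large constant $C_1=C_1(\eta)$, set
\[
s=\left\lceil\max\left\{\frac{p}{(1-3\eta)(1-\eta)\tau L}\;,\;C_1\frac{\sqrt{\ln n\ln d}}{\eps\ln K}\right\}\right\rceil,\qquad q=\lfloor m/s\rfloor,\qquad\kappa=\tfrac12\ln K.
\]
We assume that $K$ is large in terms of $\eta$ and $C_1$. As $K\le m\le d\le n$, the maximum is at least $C_1\ge1/\eta$. Rounding therefore costs at most a factor $1+\eta$, and $s$ obeys the claimed bound. Moreover $s=O(C_1\ln n/(\eps\ln K))$, so $s\le\ln n/(2\eps)$. This gives $q\ge K/\eps\ge M$ and $\ln q\ge L$.

Define
\[
\theta_+=\frac{p}{(1-3\eta)\tau s},\qquad\theta_-=-\frac{p}{\eta\tau s}.
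\]
Then $1\le\theta_+\le(1-\eta)L$ and $\theta_+\le|\theta_-|\le\theta_+/\eta$, so Lemma~\ref{lem:mgf} applies to both. Using $|\theta_\pm|\le2\ln n/(\eta\eps s)$ and $s/q\le2s^2/m$, the exponent in the lemma is at most
\[
\frac{4M\ln^2n}{\eta^2\eps^2s^2}\left(\frac{2\sqrt K s^2}{m}+\frac{4\ln d}{\ln^2K}\right)\le\frac{4M}{\eta^2}\left(\frac2{\sqrt K}+\frac4{C_1^2}\right)\ln n\le\frac\eta4\ln n.
\]
Apply Markov's inequality with $\theta_+$ and with $\theta_-$. Conditioned on $\Ev$, a given unit vector $x$ satisfies
\begin{equation}\label{eq:window}
1-\eta\tau\le\|Bx\|^2\le1+(1-3\eta)\tau
\end{equation}
except with probability $2e^{-p}n^{\eta/4}/\Pr[\Ev]\le4n^{-2-3\eta/4}\le n^{-2-\eta/2}$.

Sample $B$ conditioned on $\Ev$, pad it with zero rows to height $m$, and let $A=\sqrt{(1-\eps)/(1-\eta\tau)}\,B$. Since $\tau\le2$, we have $1+(1-3\eta)\tau\le(1-\eta\tau)(1+\tau)$. Since also $(1-\eps)(1+\tau)=1+\eps$, \eqref{eq:window} implies $\|Ax\|^2\in1\pm\eps$.
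\end{proof}

The conditioning can be done by rejection sampling. If it is omitted, the failure probability for a point set grows by at most $1/(2d)$.

It remains to prove Lemma~\ref{lem:mgf}. Fix $x$, $\kappa$ and $\theta$ as in its statement, and assume that $q$ is large in terms of $\eta$.

\begin{notation}
For $S\subseteq[d]$ and independent uniform signs $\sigma_1,\dots,\sigma_d$, let
\[
Y_S=\sum_{j\in S}\sigma_jx_j,\qquad w_S=\sum_{j\in S}x_j^2,\qquad Q_S=Y_S^2-w_S,\qquad V_S=\sum_{j,j'\in S,\;j\ne j'}x_j^2x_{j'}^2,
\]
where the last sum is over ordered pairs. Thus $\E_\sigma Q_S=0$ and $\E_\sigma Q_S^2=2V_S$. When $S$ is random, it contains each $j$ independently with probability $1/q$, like the support of a row of $B$. A function of $S$ is \emph{increasing} if adding an element never decreases it.
\end{notation}

The sharp constant comes from the next observation, a symmetric relative of the Kearns-Saul inequality~\cite{KS98}. Its short proof is in Appendix~\ref{app:subg}.

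\begin{observation}\label{obs:subg}
For random $S$ and $0\le t<\ln q$, we have $\E\, e^{tY_S^2}\le(1-t/\ln q)^{-1/2}$.
\end{observation}

Let $h=\lceil8/\eta^2\rceil$, and let $H=\{j:x_j^2>q^{-1/2}\}$ be the set of heavy coordinates. Note that $|H|\le\sqrt q$.

\begin{definition}
A set $S$ is \emph{crowded} if $|S\cap H|>h$ or $w_{S\setminus H}>q^{-1/4}$. A pair $(S,\sigma)$ is \emph{bad} if $S$ is crowded or $|Y_{S\setminus H}|>q^{-1/16}$.
\end{definition}

\begin{claim}\label{c:bad}
The increasing function $\pi(S)=\one[S\text{ is crowded}]+2\exp(-q^{1/8}/2)$ satisfies $\Pr_\sigma[(S,\sigma)\text{ is bad}]\le\pi(S)$ for every $S$, and $\E\,\pi(S)\le q^{-h/2}$.
\end{claim}
\begin{proof}
The first bound is Hoeffding's inequality. For the second, $\Pr[|S\cap H|>h]\le(|H|/q)^{h+1}\le q^{-(h+1)/2}$. Since $e^u\le1+2u$ on $[0,1]$, we also have
\[
\E\, e^{\sqrt q\,w_{S\setminus H}}\le\prod_{j\notin H}\left(1+2x_j^2/\sqrt q\right)\le e^2,
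\]
so $\Pr[w_{S\setminus H}>q^{-1/4}]\le\exp(2-q^{1/4})$. For large $q$ the three contributions sum to at most $q^{-h/2}$.
\end{proof}

Next we bound the compensated exponential moment of one row. Since the rows are dependent, we need the bound to be increasing in $S$.

\begin{claim}\label{c:row}
There is an increasing function $\Phi$ with $\E\,\Phi(S)\le1+2e^\kappa\theta^2/q^2$ such that for every $S$,
\[
\E_\sigma\exp\left(\theta Q_S-h^2\theta^2V_S/\kappa\right)\le\Phi(S).
\]
\end{claim}
\begin{proof}
Write $W=\theta Q_S-h^2\theta^2V_S/\kappa$, so that always $W\le\theta Q_S$. Suppose first that $(S,\sigma)$ is not bad. Cauchy-Schwarz gives $|Y_{S\cap H}|\le\sqrt h$ and $Q_{S\cap H}^2\le h^2V_S$. Hence
\[
|Q_S-Q_{S\cap H}|=\left|2Y_{S\cap H}Y_{S\setminus H}+Y_{S\setminus H}^2-w_{S\setminus H}\right|\le2\sqrt h\,q^{-1/16}+q^{-1/8}+q^{-1/4}\le\frac{\eta}{\ln q}\le\frac1{|\theta|}.
\]
With $u=|\theta Q_{S\cap H}|$ we get $W\le1+u-u^2/\kappa\le1+\kappa/4\le\kappa$. Every real $z$ satisfies $e^{\min\{z,\kappa\}}\le1+z+e^\kappa z^2/2$, by Taylor's theorem for $z\le\kappa$ and by monotonicity for $z>\kappa$. Therefore
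\[
\E_\sigma\left[e^W\one_{\text{not bad}}\right]\le\E_\sigma e^{\min\{\theta Q_S,\kappa\}}\le1+e^\kappa\theta^2V_S.
\]
For the bad pairs, let $\theta'=\theta/(1-\eta/2)$. H\"older's inequality and Claim~\ref{c:bad} give
\[
\E_\sigma\left[e^W\one_{\text{bad}}\right]\le\Psi(S):=\left(\E_\sigma e^{\theta'Q_S}\right)^{1-\eta/2}\pi(S)^{\eta/2}.
\]
We take $\Phi(S)=1+e^\kappa\theta^2V_S+\Psi(S)$. For $j\notin S$ we have $Q_{S\cup\{j\}}=Q_S+2\sigma_jx_jY_S$, and averaging over $\sigma_j$ shows that $\E_\sigma e^{\theta'Q_S}$ is increasing. Thus $\Phi$ is increasing.

Finally, $\E V_S\le q^{-2}$, and a second use of H\"older's inequality gives
\[
\E\,\Psi(S)\le\left(\E\, e^{\theta'Q_S}\right)^{1-\eta/2}q^{-h\eta/4}.
\]
If $\theta<0$, the first factor is at most $e^{|\theta|}\le q^{1/\eta}$, because $Q_S\ge-1$. If $\theta>0$, then $1-\theta'/\ln q\ge\eta/2$ and $Q_S\le Y_S^2$, so by Observation~\ref{obs:subg} it is at most $\sqrt{2/\eta}\le q^{1/\eta}$. As $h\eta/4\ge2/\eta$, we conclude that $\E\,\Psi(S)\le q^{-2}\le e^\kappa\theta^2/q^2$.
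\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mgf}]
Let $S_i$ be the support of row $i$ of $B$. Each column has exactly $s$ non-zeros, so $s(\|Bx\|^2-1)=\sum_iQ_{S_i}$, with independent signs in different rows. On $\Ev$ we have $\sum_iV_{S_i}\le\Lambda\sum_{j\ne j'}x_j^2x_{j'}^2\le\Lambda$. Conditioning on the supports and applying Claim~\ref{c:row} to each row,
\[
\E\left[\one_\Ev\cdot e^{\theta s(\|Bx\|^2-1)}\right]\le e^{h^2\theta^2\Lambda/\kappa}\;\E\prod_{i=1}^{sq}\Phi(S_i).
\]
We use three standard facts on negative association~\cite{JP83,DR98}. Zero-one variables with sum $1$ are negatively associated. So is a union of independent negatively associated families. For such a family, non-negative increasing functions $f_i$ of disjoint sets of variables satisfy $\E\prod_if_i\le\prod_i\E f_i$. Applied to the indicators of the non-zero entries of $B$, these give
\[
\E\prod_i\Phi(S_i)\le\left(1+2e^\kappa\theta^2/q^2\right)^{sq}\le\exp\left(2e^\kappa\theta^2s/q\right).
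\]
Substituting $\Lambda$ proves the lemma for a sufficiently large $M\ge3h^2$.
\end{proof}

\section{Sparsity Lower Bound}\label{sec:lower}
We turn to Theorem~\ref{thm:lower}, starting with the hard set. Let $\mu_k$ be the distribution of $\sum_{t=1}^ku_te_{j_t}$, where all variables are independent, $j_t$ is uniform in $[d]$, and $u_t$ takes each integer value $u$ with probability proportional to $1/(1+u^2)$. This probability is at least $1/(4(1+u^2))$.

\begin{lemma}\label{lem:hit}
Let $d$ be large and $d^{10}\le n\le e^d$. There is a set $X=-X$ of at most $n$ points in $\R^d$, containing $0$ and $\sqrt k\,e_j$ for all $j,k\in[d]$, with the following property. For every polynomial $P$ of degree at most $2$, if the set
\[
U_P=\{z:\|z\|\le d^2,\ P(z)>0\}
\]
has $\mu_k(U_P)\ge d^5/n$ for some $k\in[d]$, then $X$ intersects $U_P$.
\end{lemma}

The lemma is proved at the end of the section. Fix $\eta\in(0,1/10]$ and let $C$ be large in terms of $\eta$. The hypotheses of Theorem~\ref{thm:lower} give $d\ge m\ge\eps^{-2}\ln n$, so the lemma applies. They also give $\ln C\le L\le\ln d\le(\ln n)/C$. Set
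\[
s=(1-5\eta)\frac{(1-\eps)\ln n}{\eps L},\qquad k=\left\lfloor(1-\eta)\frac{\ln n}{L}\right\rfloor,\qquad\beta=\frac{(1-\eta)(1-\eps)}{s}.
\]
Then $1/\eta\le k\le d$, $k-1\ge(1-2\eta)(\ln n)/L$ and $1\le m/s\le4Le^L$.

Suppose that $A$ is an $\eps$-JL matrix for $X$ with at most $sd$ non-zeros. We derive a contradiction, which proves the theorem after rescaling $\eta$. As $0,e_j\in X$, the columns of $A$ satisfy $\|a_j\|^2\in1\pm\eps$. As $X=-X$, the quadratic form
\[
F(z)=\|Az\|^2-(1+\eps)\|z\|^2
\]
satisfies $F(x+y)\le0$ for all $x,y\in X$. We first find an integer vector on which $F$ is large.

\begin{claim}\label{c:findrow}
There are a set $J\subseteq[d]$ and a vector $c\in\mathbb Z^d$ supported in $J$ with
\[
\frac d{|J|}\le\frac{16Le^L}{\eta},\qquad1\le\frac{\|c\|^2}{|J|}\le\frac4{\eta^2},\qquad F(c)\ge(1-\eta)\beta|J|\,\|c\|^2.
\]
\end{claim}
\begin{proof}
We have $\|A\|_F^2\ge(1-\eps)d$. Discard the rows of squared norm below $\eta(1-\eps)d/m$. The remaining rows have total squared norm at least $(1-\eta)(1-\eps)d$ and at most $sd$ non-zeros. So one of them, $r$, satisfies
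\[
\|r\|^2\ge\frac{\eta d}{2m}\qquad\text{and}\qquad\|r\|^2\ge\beta\|r\|_0.
\]
Choose $J\supseteq\supp(r)$ of size $\min\{d,\lfloor\|r\|^2/\beta\rfloor\}$. Then $\|r\|^2\ge\beta|J|$ and $|J|\ge\min\{d,s\|r\|^2/2\}\ge\eta ds/(4m)$. This gives the first bound.

Let $\tilde c=\eta^{-1}\sqrt{|J|}\;r/\|r\|$, and round each entry to a nearest integer to get $c$. Then $\|c-\tilde c\|\le\sqrt{|J|}=\eta\|\tilde c\|$, which gives the second bound. It also shows that the angle between $c$ and $r$ has sine at most $\eta$. Hence
\[
F(c)\ge\dotp rc^2-2\|c\|^2\ge\left((1-\eta^2)\|r\|^2-2\right)\|c\|^2\ge(1-\eta)\|r\|^2\|c\|^2,
\]
where the last step uses that $\|r\|^2\ge\eta C/2$ is large. The third bound follows.
\end{proof}

Let $\xi=c_je_j$ for a uniformly random $j\in J$, and let $\nu$ be the distribution of a sum of $k$ independent copies of $\xi$. Vectors in the support of $\nu$ have norm at most $k\|c\|\le d^2$.

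\begin{claim}\label{c:mean}
If $x,y\sim\nu$ are independent, then $\E F(x+y)\ge2/d$.
\end{claim}
\begin{proof}
We have $\E\xi=c/|J|$ and $\E F(\xi)\ge-2\eps\|c\|^2/|J|$. Since $x+y$ is a sum of $2k$ independent copies of $\xi$,
\[
\E F(x+y)=2k\,\E F(\xi)+2k(2k-1)\frac{F(c)}{|J|^2}\ge\frac{2k\|c\|^2}{|J|}\Big((2k-1)(1-\eta)\beta-2\eps\Big).
\]
By the choice of parameters,
\[
(2k-1)(1-\eta)\beta\ge2\eps\,\frac{(1-2\eta)(1-\eta)^2}{1-5\eta}\ge2\eps(1+\eta).
\]
Thus $\E F(x+y)\ge4k\eta\eps\ge4\eps\ge2/d$.
\end{proof}

The distribution $\nu$ depends on $A$, while $X$ does not. The next claim replaces a sample from $\nu$ by a point of $X$.

\begin{claim}\label{c:transfer}
Let $P$ be a polynomial of degree at most $2$ with $\E_\nu P\ge1/d$ and $P\le8d^5$ on the support of $\nu$. Then $X$ intersects $U_P$.
\end{claim}
\begin{proof}
The assumptions give $\nu(U_P)\ge1/(8d^6)\ge2d^{-7}$. A sample from $\nu$ is generated by a sequence of index-coefficient pairs $(j_t,c_{j_t})_{t\le k}$. The probability of this sequence under $\nu$, divided by its probability under $\mu_k$, is at most
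\[
\rho=\prod_{t=1}^k\frac{4d}{|J|}\left(1+c_{j_t}^2\right).
\]
By Claim~\ref{c:findrow}, and since $L\ge\ln C$ is large,
\[
\E_\nu\rho\le\left(320\,\eta^{-3}Le^L\right)^k\le e^{(1+\eta/2)Lk}\le n^{1-\eta/2}.
\]
By Markov's inequality, $\rho\le d^7n^{1-\eta/2}$ except with $\nu$-probability $d^{-7}$. So the sequences that satisfy this bound and generate a point of $U_P$ have $\nu$-probability at least $d^{-7}$. Therefore $\mu_k(U_P)\ge d^{-14}n^{-1+\eta/2}\ge d^5/n$, using $n\ge d^C$. Now apply Lemma~\ref{lem:hit}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:lower}. Whenever $\|x\|,\|y\|\le d^2$, we have $F(x+y)\le\|A\|_F^2\|x+y\|^2\le8d^5$. By Claim~\ref{c:mean}, we may apply Claim~\ref{c:transfer} to $P(z)=\E_{y\sim\nu}F(z+y)-1/d$. This yields $x_0\in X$ with $\|x_0\|\le d^2$ and $\E_{y\sim\nu}F(x_0+y)>1/d$. A second application, to $P(z)=F(x_0+z)$, yields $y_0\in X$ with $F(x_0+y_0)>0$. This is the desired contradiction.

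\begin{proof}[Proof of Lemma~\ref{lem:hit}]
We use the net theorem~\cite{HW87,BEHW89}: for a family of sets of VC-dimension at most $D$, a discrete probability measure $\mu$ and $\gamma\in(0,1)$, some $O(D\gamma^{-1}\ln(2/\gamma))$ points intersect every member of measure at least $\gamma$.

The positivity sets of a vector space of functions have VC-dimension at most the dimension of the space, and intersecting them with a fixed ball does not increase it. So the sets $U_P$ have VC-dimension at most $\binom{d+2}2\le d^2$. Take $\mu=\frac1d\sum_{k\le d}\mu_k$ and $\gamma=d^4/n$. The resulting net has $O(n\ln n/d^2)=O(n/d)$ points. Adding $0$, the points $\sqrt k\,e_j$, and all negatives leaves at most $n$ points.
\end{proof}

\section{Dependence on the Input Dimension}
This section proves Theorem~\ref{thm:second}, with $X$ as in Lemma~\ref{lem:hit}. Both parts rest on the following tail bound.

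\begin{lemma}\label{lem:tails}
Let $A$ be an $\eps$-JL matrix for $X$, and let $v_j=a_j/\|a_j\|$. Fix $j$, and let $g_1\ge\dots\ge g_{d-1}$ be the numbers $|\dotp{v_i}{v_j}|$ for $i\ne j$. Then for every $t$,
\[
g_t^2\le64\eps^2\left(\frac1t+\frac{\ln(ed/t)}{\ln n}\right).
\]
\end{lemma}
\begin{proof}
Let $k=\min\{t,\lfloor\ln n/(8\ln(ed/t))\rfloor\}\ge1$, $y=\sqrt k\,e_j$ and $\Delta=A^\top A-I$. For $z\in X$, applying \eqref{eq:jl} to the differences $y\pm z$ and subtracting gives
\[
P(z):=2y^\top\Delta z-\eps(k+\|z\|^2)\le0.
\]
Let $I$ be the set of indices attaining $g_1,\dots,g_t$. Consider the vectors $z$ with exactly $k$ non-zeros, all in $I$, where $z_i=\pm1$ has the sign of $\dotp{a_i}{a_j}$ on the support. Together they have $\mu_k$-measure at least
\[
\frac{t!}{(t-k)!\,(8d)^k}\ge\left(\frac t{8ed}\right)^k\ge\left(\frac{ed}t\right)^{-4k}\ge n^{-1/2}\ge\frac{d^5}n.
\]
Each of them has $P(z)\ge k^{3/2}g_t-2\eps k$, since $\|a_i\|\|a_j\|\ge1/2$. By Lemma~\ref{lem:hit} this lower bound cannot be positive. So $g_t^2\le4\eps^2/k$, and $1/k\le1/t+16\ln(ed/t)/\ln n$.
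\end{proof}

We also need a version of the Welch bound for sparse vectors.

\begin{lemma}\label{lem:welch}
Let $z_1,\dots,z_d\in\R^D$ be unit vectors with at most $T$ non-zeros each, where $d\ge8D$. If $\sum_{i\ne j}\dotp{z_i}{z_j}^4\le(dR/D)^2$ for some $R\ge1$, then $T^2\ge D/(512R^3)$.
\end{lemma}
\begin{proof}
By Cauchy-Schwarz, the Gram matrix $G$ has $\|G\|_F^2\le d+d^2R/D\le2d^2R/D$. Call a coordinate popular if more than $8RTd/D$ of the vectors are non-zero there. At most $D/(8R)$ coordinates are popular. Write $G=G_1+G_2$, where $G_2$ is the contribution of the popular coordinates. Both parts are positive semidefinite, so $\dotp{G_1}{G_2}\ge0$. Hence
\[
(\tr G_2)^2\le\mathrm{rank}(G_2)\,\|G_2\|_F^2\le\frac D{8R}\|G\|_F^2\le\frac{d^2}4.
\]
It follows that $\tr G_1\ge d/2$ and $\|G_1\|_F^2\ge d^2/(4D)$.

The set $E$ of non-zero positions of $G_1$ has $|E|\le8RT^2d^2/D$. From $\|G_1\|_F^2\le\dotp G{G_1}$ and two applications of Cauchy-Schwarz,
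\[
\frac{d^2}{4D}\le\|G_1\|_F^2\le\sum_{(i,j)\in E}G_{ij}^2\le d+\sqrt{|E|}\,\frac{dR}D.
\]
As $d\le d^2/(8D)$, we get $|E|\ge d^2/(64R^2)$. Comparing the two bounds on $|E|$ proves the lemma.
\end{proof}

Write $\ell=\ln(1/\eps)$. Under the hypotheses of Theorem~\ref{thm:second} we have $L\le2\ell\le\ln d$. So Theorem~\ref{thm:lower} with $\eta=1/2$ shows that every $s$-sparse $\eps$-JL matrix for $X$ has
\begin{equation}\label{eq:first}
s\ge\frac{\ln n}{8\eps\ell}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:second}(a)]
If $\ln n\ge\ell\ln d$, then \eqref{eq:first} suffices. Otherwise let $r=\max\{1,\lfloor\ln d/(4\ell)\rfloor\}$. Then
\[
r\ge\frac{\ln d}{8\ell},\qquad r\le\ln n\le\eps^2m,\qquad\frac{\ln n}r\le8\ell^2\le\frac1\eps,\qquad d\ge\eps^{-2r}.
\]
Express $z_j=v_j^{\otimes r}$ in the orthonormal basis of symmetric tensors indexed by multisets. These are unit vectors of dimension $D=\binom{m+r-1}r$ with at most $T=\binom{s+r-1}r$ non-zeros, and
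\[
(m/r)^r\le D\le(2em/r)^r,\qquad T\le(e(s+r)/r)^r.
\]
We have $8D\le d$. For $r=1$ this holds because $D=m$. For $r\ge2$, we have $2em/r\le16eK_0\ell^2\eps^{-2}\le\eps^{-3}$, and so $8D\le\eps^{-4r}\le d$.

Next, $\frac1d\sum_{t<d}\ln^{2r}(ed/t)\le\int_0^1\ln^{2r}(e/u)\,du\le e\,(2r)!$ and $1/d\le(r/\ln n)^{2r}$. So Lemma~\ref{lem:tails} gives
\[
\frac1{d^2}\sum_{i\ne j}\dotp{z_i}{z_j}^4\le(128\eps^2)^{2r}\left(\frac2d+\frac{e\,(2r)!}{\ln^{2r}n}\right)\le\left(\frac{768\,\eps^2r}{\ln n}\right)^{2r}=\left(\frac{768Kr}m\right)^{2r}\le\left(\frac RD\right)^2,
\]
where $R=(1536eK_0)^r$. Apply Lemma~\ref{lem:welch} and take $2r$-th roots. This gives $s+r\ge c_0\sqrt{rm}$ for some $c_0=c_0(K_0)>0$. Since $r\le\eps\sqrt{rm}$ and $\eps$ is small,
\[
s\ge\frac{c_0}2\sqrt{rm}\ge\frac{c_0}{2\eps}\sqrt{\frac{\ln n\ln d}{8\ell}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}(b)]
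Let $m=sq$ and $\lambda=s/q=s^2/m$. We may assume that some $s$-sparse $\eps$-JL matrix for $X$ with $m$ rows exists, as otherwise there is nothing to prove. Then \eqref{eq:first} and the assumed bound on $s$ give $\ln n\le\ell^2\ln d\le\ln^3d\le\sqrt d$. Part (a) bounds $\lambda$ below by a positive constant depending only on $K_0$, so $\lambda\ln d\ge1$ once $C$ is large enough. The bound on $s$ also gives $q\ge2$ and $\phi:=(\ln d)/\lambda\ge C^2$. Let
\[
b=\left\lceil9\eps s\sqrt{\ln d/\ln n}\right\rceil=\left\lceil9\sqrt{K\lambda\ln d}\right\rceil.
\]
Then $b\le10\sqrt{K\lambda\ln d}$, so $b\le10\eps s\le s$ and $b\le10\lambda\sqrt{K_0\phi}$.

Condition on the first column of the Kane-Nelson matrix. Each other column independently has inner product at least $b/s$ with it, with probability at least
\[
\binom sb(2q)^{-b}\left(1-\frac1q\right)^s\ge\left(\frac\lambda{2b}\right)^be^{-2\lambda}\ge\exp\left(-\left(10\sqrt{\frac{K_0}\phi}\,\ln\big(20\sqrt{K_0\phi}\big)+\frac2\phi\right)\ln d\right)\ge d^{-1/4},
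\]
since $\phi$ is large. By a Chernoff bound, with probability at least $1-1/d$ there are at least $t=\lceil\sqrt d\,\rceil$ such columns. In that case $g_t\ge9\eps\sqrt{\ln d/\ln n}$ for every non-zero multiple of the matrix. But for an $\eps$-JL matrix, Lemma~\ref{lem:tails} and $t\ge\sqrt d\ge\ln n$ give $g_t\le8\eps\sqrt{\ln d/\ln n}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Alon09} N. Alon. Perturbed identity matrices have high rank: proof and applications. \emph{Combin. Probab. Comput.}, 2009.
\bibitem{AK17} N. Alon and B. Klartag. Optimal compression of approximate inner products and dimension reduction. \emph{FOCS}, 2017.
\bibitem{BEHW89} A. Blumer, A. Ehrenfeucht, D. Haussler and M. Warmuth. Learnability and the Vapnik-Chervonenkis dimension. \emph{J. ACM}, 1989.
\bibitem{BGK18} M. Burr, S. Gao and F. Knoll. Optimal bounds for Johnson-Lindenstrauss transformations. \emph{JMLR}, 2018.
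\bibitem{Cohen16} M. B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. \emph{SODA}, 2016.
\bibitem{CJN18} M. B. Cohen, T. S. Jayram and J. Nelson. Simple analyses of the sparse Johnson-Lindenstrauss transform. \emph{SOSA}, 2018.
\bibitem{dlP99} V. H. de la Pe\~na. A general class of exponential inequalities for martingales and ratios. \emph{Ann. Probab.}, 1999.
\bibitem{DR98} D. Dubhashi and D. Ranjan. Balls and bins: a study in negative dependence. \emph{Random Structures Algorithms}, 1998.
\bibitem{HW87} D. Haussler and E. Welzl. $\eps$-nets and simplex range queries. \emph{Discrete Comput. Geom.}, 1987.
\bibitem{Hei26} D. Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978, 2026.
\bibitem{HKLNS} M. M. H{\o}gsgaard, L. Kamma, K. G. Larsen, J. Nelson and C. Schwiegelshohn. Sparse dimensionality reduction revisited. \emph{ICML}, 2024. arXiv:2302.06165.
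\bibitem{J19} M. Jagadeesan. Understanding sparse JL for feature hashing. \emph{NeurIPS}, 2019.
\bibitem{Jain26} V. Jain. The sharp dimension bound in the Johnson-Lindenstrauss lemma. arXiv:2608.13782, 2026.
\bibitem{JP83} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. \emph{Ann. Statist.}, 1983.
\bibitem{JL84} W. B. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26, 1984.
\bibitem{KN14} D. M. Kane and J. Nelson. Sparser Johnson-Lindenstrauss transforms. \emph{J. ACM}, 2014.
\bibitem{KS98} M. Kearns and L. Saul. Large deviation methods for approximate probabilistic inference. \emph{UAI}, 1998.
\bibitem{LN16} K. G. Larsen and J. Nelson. The Johnson-Lindenstrauss lemma is optimal for linear dimensionality reduction. \emph{ICALP}, 2016.
\bibitem{LN17} K. G. Larsen and J. Nelson. Optimality of the Johnson-Lindenstrauss lemma. \emph{FOCS}, 2017.
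\bibitem{NN13} J. Nelson and H. L. Nguyen. Sparsity lower bounds for dimensionality reducing maps. \emph{STOC}, 2013.
\bibitem{Sko24} M. Sk\'orski. Accurate analysis of sparse random projections. arXiv:2407.14518, 2024.
\bibitem{Welch74} L. R. Welch. Lower bounds on the maximum cross correlation of signals. \emph{IEEE Trans. Inform. Theory}, 1974.
\end{thebibliography}

\appendix
\section{Proof of Observation~\ref{obs:subg}}\label{app:subg}
For $k\ge1$, the bounds $\binom{2k}k\ge4^k/(2\sqrt k)$ and $k!\ge\sqrt{2\pi k}\,(k/e)^k$ give $(2k)!/k!\ge(4k/e)^k$. The inequality $ey\le e^y$ at $y=(\ln q)/k$ gives $(e\ln q/k)^k\le q$. Together,
\[
\frac1{q\,(2k)!}\le\frac1{k!\,(4\ln q)^k}.
\]
Comparing power series, $1+(\cosh u-1)/q\le\exp(u^2/(4\ln q))$ for every real $u$. Multiplying over the coordinates of the unit vector $x$ gives $\E\, e^{uY_S}\le\exp(u^2/(4\ln q))$. With an independent standard Gaussian $g$, we conclude that
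\[
\E\, e^{tY_S^2}=\E\, e^{\sqrt{2t}\,gY_S}\le\E\, e^{tg^2/(2\ln q)}=(1-t/\ln q)^{-1/2}.\qquad\qed
\]

\end{document}
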